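\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\we}{\mathbf{e}}
\newcommand{\wv}{\mathbf{v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

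\title{Hyperbolic Julia sets have positive Fourier dimension:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leclerc proved that the Julia set of a hyperbolic rational map has positive Fourier dimension, and that its equilibrium measures have polynomial Fourier decay when it does not lie in a circle. We give a short proof of both statements, valid for all H\"older potentials. It uses neither additive combinatorics nor spectral estimates for twisted transfer operators. The cancellation comes from a submultiplicative inequality for sums of independent random variables.
\end{abstract}

\section{Introduction}

\subsection{Fourier transform and dimension}

The Fourier transform of a probability measure $\mu$ on $\R^m$ is
$$\widehat\mu(\xi):=\int e^{-2i\pi\langle \xi,x\rangle}\,d\mu(x).$$
By Frostman's theory, a compact set of positive Hausdorff dimension carries a measure whose Fourier transform decays like a power of $|\xi|$ in quadratic mean \cite{Ma15}. Asking for decay at every frequency leads to a second notion of dimension.

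\begin{definition}
The Fourier dimension of a closed set $F\subset\R^m$ is the supremum of the $s\in[0,m]$ for which some probability measure $\mu$ on $F$ satisfies $\widehat\mu(\xi)=O(|\xi|^{-s/2})$.
\end{definition}

This dimension vanishes for a segment in the plane and for the middle-third Cantor set. To prove that it is positive for a dynamically defined set, one must therefore use both that the set is not flat and that the dynamics is not linear.

\subsection{Earlier work and main results}

Bourgain and Dyatlov \cite{BD17} obtained polynomial Fourier decay on limit sets of Fuchsian groups from the discretized sum-product theorem. Their method was carried over to Kleinian Schottky groups in \cite{LNP19} and to nonlinear Cantor sets of the line in \cite{SS20}. Leclerc \cite{Le21} then established the following result.

\begin{theorem}\label{thm:dim}
Let $J\subset\widehat\C$ be the Julia set of a hyperbolic rational map of degree at least $2$. If $J\subset\C$ lies in no circle, its Fourier dimension in $\C$ is positive. If $J$ lies in a circle, and a M\"obius map is used to send this circle to $\R\cup\{\infty\}$, its Fourier dimension in $\R$ is positive.
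\end{theorem}

Lines count as circles. A subset of $\R$ that contains an interval carries a smooth density and has Fourier dimension $1$. In every other case, after a M\"obius conjugation if $J$ lies in a circle, Theorem \ref{thm:dim} follows from the next statement.

\begin{theorem}\label{thm:main}
Let $f$ be a hyperbolic rational map of degree $d\ge2$ whose Julia set $J$ does not contain $\infty$. Assume one of the following:
\begin{itemize}
\item[\rm(C)] $J$ lies in no circle. We then set $\K:=\C$.
\item[\rm(R)] $J\subset\R$ and $J$ contains no interval. We then set $\K:=\R$.
\end{itemize}
Let $\mu$ be the equilibrium measure of a H\"older potential $\varphi:J\to\R$. Then there are $C,\varepsilon>0$ such that
$$\forall \xi\in\K,\qquad |\widehat\mu(\xi)|\le C(1+|\xi|)^{-\varepsilon}.$$
\end{theorem}

A function that is $C^1$ near $J$ is Lipschitz on $J$, so case (C) contains \cite[Theorem 1.4]{Le21}. It covers the conformal measure and the measure of maximal entropy.

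The proof in \cite{Le21} combines large deviations, a complex sum-product theorem, and an extension of the Dolgopyat-type estimate of Oh and Winter \cite{OW17}. Two other approaches have since been developed for conformal systems. Baker, Khalil and Sahlsten \cite{BKS24} treat Gibbs measures of strongly separated systems. They replace the sum-product theorem by Khalil's $L^2$-flattening theorem \cite{Kh23}, which rests on inverse theorems of additive combinatorics, and they keep a Dolgopyat estimate. Algom, Rodriguez Hertz and Wang \cite{ARW24} treat planar self-conformal measures by a Dolgopyat estimate and a renewal theorem. Lequen and Sahlsten \cite{LS26} avoid all these tools, for Schottky limit sets in $\R$ of dimension greater than $1/2$.

The present proof also avoids all of them, and has no condition on the dimension. Besides textbook complex dynamics and Hoeffding's inequality, it quotes only the Perron--Frobenius--Ruelle theorem and a theorem of Eremenko and van Strien, which supplies one periodic point with non-real multiplier. We make no attempt to get a good exponent $\varepsilon$.

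\subsection{Strategy of the proof}

\begin{itemize}
\item In Section 2 we lift the inverse branches of $f$ to a disc. All compositions are then allowed, and no Markov partition is needed.
\item In Section 3 we check that the small pieces of $\mu$, once rescaled, have variance bounded below in every direction.
\item In Section 4 we bound $|\widehat\mu(\xi)|$ by an average of the Fourier transform of one piece, over frequencies given by derivatives of inverse branches.
\item In Section 5 we show that the Fourier transform of a piece is small outside a very sparse set. The reason is that a normalized sum of $k$ independent pieces is as spread out as a Gaussian down to scale $k^{-1/2}$, and that this estimate can be iterated over scales with a loss of only a power of $\log k$ at each step.
\item In Section 6 we show that the derivatives cannot concentrate on a sparse set. Section 5 is strong enough that any exponential bound, at a single exponentially small scale, will do. Such a bound can be obtained by counting.
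\end{itemize}

\subsection{Origin of the ideas}

The division into averaging, flattening and non-concentration goes back to Kaufman \cite{Ka84} and is the scheme of \cite{BKS24}. The conclusion of Theorem \ref{thm:flat} is known, under closely related hypotheses, from \cite{RS20,Kh23}. Our main contribution is its proof through Lemma \ref{lem:sub}, which we have not found in the literature. The central limit theorem was applied to repeated convolutions by Hochman \cite{Ho14}, in terms of entropy, and Dyatlov and Jin \cite{DJ17} used submultiplicativity to amplify a gain at one scale. Lemma \ref{lem:base} relies on Esseen's method \cite{Es66}.

The lifting of Section 2.3 appears in Kameyama \cite{Kam03}. Controlling $h'$ through the distribution of $h''/h'$ is an idea of \cite{JS16,BD17}, and Lemma \ref{lem:tree} is a tree argument of the kind used in \cite{LR26}. Lemmas \ref{lem:H} and \ref{lem:uni} are a form of the non-integrability property of \cite{OW17}. We prove it through periodic Poincar\'e functions, in the spirit of \cite{Ri22,ES11}.

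\section{Equilibrium measures and inverse branches}

From now on $f$, $\mu$ and $\K$ are as in Theorem \ref{thm:main}. We put $m:=\dim_\R\K$ and $\langle\xi,x\rangle:=\mathrm{Re}(\overline\xi x)$.

\subsection{Hyperbolic Julia sets}

The following facts can be found in \cite{Mi06}. The set $J$ is compact, perfect and completely invariant, and it contains repelling cycles. By hyperbolicity it contains no critical point, and every orbit outside $J$ converges to one of finitely many attracting cycles. If $x_0$ is a repelling fixed point with multiplier $\lambda$, there is a meromorphic function $\Psi$ on $\C$, the Poincar\'e function, with
\begin{equation}\label{eq:poincare}
\Psi(0)=x_0,\qquad \Psi'(0)\ne0,\qquad \Psi(\lambda z)=f(\Psi(z)).
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{ES11}}]\label{thm:ES}
If all repelling cycles of a rational map of degree at least $2$ have real multipliers, then its Julia set lies in a circle or it is a Latt\`es map.
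\end{theorem}

The Julia set of a Latt\`es map is the whole sphere. So in case (C), $f$ has a repelling cycle with non-real multiplier. In case (R), $f'$ is real on $J$, as one sees by taking difference quotients along the perfect set $J$.

\subsection{The transfer operator}

We use the Perron--Frobenius--Ruelle theorem in its normalized form.

\begin{theorem}[\cite{Ru89,PU10}]\label{thm:PFR}
There is a H\"older function $p:J\to(0,1)$ such that the operator $\mathcal Lu(x):=\sum_{f(y)=x}p(y)u(y)$ satisfies $\mathcal L1=1$, and $\mathcal L^nu\to\int u\,d\mu$ uniformly for every $u\in C^0(J)$.
\end{theorem}

Nothing else about $\mu$ will be used. This property persists when $f$ and $\mathcal L$ are replaced by $f^q$ and $\mathcal L^q$. We may therefore assume that
\begin{center}
\emph{$f$ has a repelling fixed point $x_0$, whose multiplier $\lambda$ is not real in case {\rm(C)}.}
\end{center}
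Let $\alpha\in(0,1]$ be a H\"older exponent of $p$.

\subsection{Lifting the inverse branches}

\begin{lemma}
There is a bounded domain $\Omega\supset J$ that contains no critical value and such that $f^{-1}(\Omega)$ is relatively compact in $\Omega$.
\end{lemma}

\begin{proof}
Let $O$ be the union of the forward orbits of $\infty$ and of the critical values. Around the attracting periodic points, choose small disjoint closed discs, each mapped into the interior of the next one along its cycle. As $O$ is countable, we can arrange that their boundaries miss $O$. Only finitely many points of $O$ lie outside these discs. Working backwards along the orbits, surround each such point by a new disc, so small that it misses $J$ and the previous discs and is mapped into the interior of one of them. The union $F$ of all the discs satisfies $f(F)\subset\operatorname{int}F$. Take $\Omega:=\widehat\C\setminus F$.
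\end{proof}

Let $\Pi:\D\to\Omega$ be a universal covering by the unit disc, with $\Pi(0)=x_0$. The map $f:f^{-1}(\Omega)\to\Omega$ is a covering of degree $d$. Hence there are holomorphic maps $h_1,\dots,h_d:\D\to f^{-1}(\Omega)$ such that $h_1(z),\dots,h_d(z)$ are the $d$ preimages of $\Pi(z)$. Number them so that $h_1(0)=x_0$, and write $h_i=\Pi\circ g_i$ with $g_i:\D\to\D$ holomorphic and $g_1(0)=0$. Differentiating $f\circ\Pi\circ g_i=\Pi$ shows that $g_i'$ never vanishes and that $g_1'(0)=1/\lambda$.

Coverings are local isometries for the hyperbolic metrics. By the Schwarz--Pick lemma and relative compactness, the inclusion $f^{-1}(\Omega)\to\Omega$ contracts these metrics by a uniform factor $\theta<1$. So each $g_i$ is a $\theta$-contraction of the hyperbolic disc, and every large enough closed hyperbolic disc centered at $0$ is mapped into itself by all the $g_i$. Fix two such discs $D\subset\operatorname{int}D'$. They are also Euclidean discs. The compact set $X:=D\cap\Pi^{-1}(J)$ contains $0$ and satisfies $g_i(X)\subset X$.

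\begin{notations}
Let $\W_n:=\{1,\dots,d\}^n$. For $\wa=a_1\dots a_n\in\W_n$, set
$$g_\wa:=g_{a_1}\circ\dots\circ g_{a_n},\qquad h_\wa:=\Pi\circ g_\wa,\qquad w_\wa(z):=\prod_{j=0}^{n-1}p\big(f^j(h_\wa(z))\big)\quad(z\in X).$$
The empty word is allowed. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$, with $C$ independent of the words, points, scales and frequencies involved, and $A\simeq B$ if $A\lesssim B\lesssim A$.
\end{notations}

The points $h_\wa(z)$, $\wa\in\W_n$, are the $d^n$ distinct preimages of $\Pi(z)$ under $f^n$. Thus
$$(\mathcal L^nu)\circ\Pi=\sum_{\wa\in\W_n}w_\wa\cdot u\circ h_\wa,\qquad \sum_{\wa\in\W_n}w_\wa=1,\qquad w_{\wa\wb}=(w_\wa\circ g_\wb)\,w_\wb .$$
By the Krylov--Bogolyubov argument, there is a probability measure $\nu$ on $X$ with
\begin{equation}\label{eq:stat}
\nu=\sum_{i=1}^d(g_i)_*(w_i\nu).
\end{equation}
Its image $\Pi_*\nu$ is fixed by $\mathcal L^*$, so Theorem \ref{thm:PFR} gives $\Pi_*\nu=\mu$.

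By \eqref{eq:stat}, the support of $\nu$ is invariant under each $g_i$. It therefore contains the fixed point $0$ of $g_1$, as well as the points $z_j:=g_1^j(g_2(0))$. Since $f^j(\Pi(z_j))=h_2(0)\neq x_0$, we have
\begin{equation}\label{eq:zj}
z_j\in\supp\nu\setminus\{0\},\qquad z_j\to0,\qquad z_{j+1}/z_j\to1/\lambda .
\end{equation}

\section{Orders of magnitude}

\subsection{Distortion estimates}

For a holomorphic function $u$ with non-vanishing derivative, set $\NL u:=u''/u'$. The chain rule reads
\begin{equation}\label{eq:chain}
\NL(u\circ v)=(\NL u\circ v)\,v'+\NL v .
\end{equation}

\begin{lemma}\label{lem:dist}
There is $\Lambda>1$ such that the following holds for all $n$ and all $\wa\in\W_n$.
\begin{enumerate}
\item On $D'$, we have $\Lambda^{-n}\le|g_\wa'|\simeq|h_\wa'|\simeq|h_\wa'(0)|\lesssim\theta^n$ and $|\NL h_\wa|\lesssim1$.
\item On $D$, we have $|h_\wa''|+|h_\wa'''|\lesssim|h_\wa'(0)|$.
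\item For $z,z'\in X$, we have $|\log w_\wa(z)-\log w_\wa(z')|\lesssim|z-z'|^\alpha$.
\item For $z\in X$ and $\wb\in\W_n\setminus\{\wa\}$, we have $|h_\wa(z)-h_\wb(z)|\gtrsim\Lambda^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Lambda$ larger than every $|g_i'|^{-1}$ on $D'$ and than the Lipschitz constant of $f$ on $J$. On $D'$ the hyperbolic and Euclidean metrics are comparable and $|\Pi'|\simeq1$, so $|h_\wa'|\simeq|g_\wa'|\lesssim\theta^n$. By \eqref{eq:chain}, $\NL h_\wa$ is then dominated by a geometric series. Integrating it gives $|h_\wa'|\simeq|h_\wa'(0)|$. This proves (1), and (2) follows from Cauchy's estimates. For (3), note that $f^j\circ h_\wa=h_{a_{j+1}\dots a_n}$ is $O(\theta^{n-j})$-Lipschitz on $D$, and sum over $j$.

For (4), follow the orbits of $h_\wa(z)$ and $h_\wb(z)$ until the last time $j<n$ at which they differ. We get two distinct points of $J$ with the same image. Their distance is $\gtrsim1$, because $f$ is locally injective near the compact set $J$. It is also at most $\Lambda^j|h_\wa(z)-h_\wb(z)|$.
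\end{proof}

\subsection{The rescaled pieces of the measure}

Set $R_\wa:=\diam h_\wa(D)$. Lemma \ref{lem:dist} and Cauchy's estimate give $R_\wa\simeq|h_\wa'(0)|$. In particular there is $\kappa\in(0,1)$ with $R_{\wa i}\ge\kappa R_\wa$ for every word $\wa$ and letter $i$.

Given $0<r\le R_\wa/\kappa$, append letters to $\wa$ in all possible ways, and stop at the first word $\wb$ with $R_\wb\le r$, which may be $\wa$ itself. This produces a finite set of words $\mathcal C(\wa,r)$. Applying \eqref{eq:stat} each time a letter is appended, we get
\begin{equation}\label{eq:cut}
(g_\wa)_*(w_\wa\nu)=\sum_{\wb\in\mathcal C(\wa,r)}(g_\wb)_*(w_\wb\nu),\qquad\text{with } R_\wb\le r\le R_\wb/\kappa\text{ for each }\wb .
\end{equation}

\begin{definition}
Let $q_\wa:=\int w_\wa\,d\nu$, and let $Z_\wa$ be a random point of $J$ with law $q_\wa^{-1}(h_\wa)_*(w_\wa\nu)$. We denote by $\M$ the set of laws of the variables $(Z_\wa-\E Z_\wa)/s$, where $\wa$ is any word and $R_\wa\le s\le R_\wa/\kappa$.
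\end{definition}

\begin{proposition}\label{prop:M}
There is $c>0$ such that every variable $Y$ with law in $\M$ has the following properties.
\begin{itemize}
\item[\rm(M1)] $Y\in\K$, $|Y|\le1$ and $\E Y=0$.
\item[\rm(M2)] $\E\langle e,Y\rangle^2\ge c$ for every unit vector $e\in\K$.
\item[\rm(M3)] For each $r\in(0,1]$, the law of $Y$ is a finite convex combination of laws of variables $y+rY'$, where $y\in\K$ is a constant and $Y'$ has law in $\M$.
\end{itemize}
\end{proposition}

\begin{proof}
Property (M1) is clear. Property (M3) is \eqref{eq:cut} at scale $rs$, pushed forward by $\Pi$. For (M2), Lemma \ref{lem:dist} gives $w_\wa\simeq q_\wa$ and $s\simeq|h_\wa'(0)|$, so
$$\E\langle e,Y\rangle^2\simeq\iint\big(\mathrm{Re}\,\psi_{\wa,e}(z)-\mathrm{Re}\,\psi_{\wa,e}(z')\big)^2d\nu(z)\,d\nu(z'),\qquad \psi_{\wa,e}:=\overline e\,\frac{h_\wa-h_\wa(0)}{|h_\wa'(0)|}.$$
The functions $\psi_{\wa,e}$ are uniformly bounded on $D'$. If (M2) fails, Montel's theorem gives a uniform limit $\psi$ on $D$ with $\psi(0)=0$, $|\psi'(0)|=1$ and $\mathrm{Re}\,\psi=0$ on $\supp\nu$. By \eqref{eq:zj}, the numbers $\psi(z_j)$ are purely imaginary, nonzero for large $j$, and $\psi(z_{j+1})/\psi(z_j)\to1/\lambda$. In case (C), this forces $\lambda\in\R$, a contradiction. In case (R) it is impossible as well, since $\psi$ is real on $X$.
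\end{proof}

\section{Reduction to an average over frequencies}

Let $\xi\in\K$ be large, and set $T:=|\xi|^{1/3}$ and $r:=T^{-2}$. For $\wa\in\W_n$ and $z\in X$, define
$$\zeta_\wa(z):=r\,\xi\;\overline{h_\wa'(z)/\Pi'(z)} .$$
This number belongs to $\K$, because $h_\wa'(z)/\Pi'(z)=1/(f^n)'(h_\wa(z))$. Note that $|r\xi|=T$.

\begin{proposition}\label{prop:red}
Uniformly in $n$,
$$|\widehat\mu(\xi)|\le\sup_{\sigma\in\M,\ z\in X}\ \sum_{\wa\in\W_n}w_\wa(z)\,\big|\widehat\sigma(\zeta_\wa(z))\big|+O(T^{-\alpha}).$$
\end{proposition}

\begin{proof}
Let $\mathcal C:=\mathcal C(\emptyset,r)$. Iterating \eqref{eq:stat} $n$ times and then using \eqref{eq:cut}, we find
$$\widehat\mu(\xi)=\sum_{\wb\in\mathcal C}\ \sum_{\wa\in\W_n}\int e^{-2i\pi\langle\xi,h_\wa(g_\wb(z))\rangle}\,w_\wa(g_\wb(z))\,w_\wb(z)\,d\nu(z).$$
Fix $\wb$, and let $y:=g_\wb(0)\in X$. For $z\in X$ we have $|g_\wb(z)-y|\lesssim r$. Lemma \ref{lem:dist} and Taylor's formula at $y$, applied to $h_\wa$ and to $\Pi$, give
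$$w_\wa(g_\wb(z))=w_\wa(y)\big(1+O(r^\alpha)\big),\qquad h_\wa(g_\wb(z))=h_\wa(y)+\frac{h_\wa'(y)}{\Pi'(y)}\big(h_\wb(z)-\Pi(y)\big)+O(r^2).$$
Let $\sigma\in\M$ be the law of $(Z_\wb-\E Z_\wb)/r$. The modulus of the integral is then at most
$$q_\wb\,w_\wa(y)\Big(\big|\widehat\sigma(\zeta_\wa(y))\big|+O(r^\alpha+|\xi|r^2)\Big).$$
Since $r^\alpha+|\xi|r^2\le2T^{-\alpha}$ and $\sum_{\wb\in\mathcal C} q_\wb=1$, summing over $\wa$ and $\wb$ concludes.
\end{proof}

\section{The flattening phenomenon}

\subsection{Decay outside a sparse set}

This subsection uses nothing about $\M$ except (M1), (M2) and (M3).

\begin{theorem}\label{thm:flat}
For every $\eta>0$ there are $C,\varepsilon>0$ such that, for all $\sigma\in\M$ and $T\ge1$, the set
$$\{\zeta\in\K\ :\ |\zeta|\le T,\ |\widehat\sigma(\zeta)|\ge T^{-\varepsilon}\}$$
can be covered by $CT^{\eta}$ balls of radius $1$.
\end{theorem}

For $k\ge3$, let $\mathcal S_k$ be the class of sums $S=(Y_1+\dots+Y_k)/\sqrt k$, where the $Y_i$ are independent and have laws in $\M$, not necessarily equal. By (M1), we have $\E|S|\le(\E|S|^2)^{1/2}\le1$. Decomposing each summand shows that $\mathcal S_k$ inherits (M3). For $0<r\le1$, define
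$$U_k(r):=\sup_{S\in\mathcal S_k}\ \sup_{x\in\K}\ (2+|x|)^m\ \E\,\frac1{(r+|x-S|)^m}.$$
This is a non-increasing function of $r$, and it controls the mass of small balls:
\begin{equation}\label{eq:ball}
\Prob(|S-x|\le r)\le r^m\,U_k(r).
\end{equation}
The weight $(2+|x|)^m$ is chosen so that the next lemma holds.

\begin{lemma}\label{lem:sub}
For $r,\rho\in(0,1]$, we have $U_k(r\rho)\le U_k(r)\,U_k(\rho)$.
\end{lemma}

\begin{proof}
Let $S'\in\mathcal S_k$ and $x'\in\K$. Since $\E|S'|\le1$, Jensen's inequality gives $(2+|x'|)^{-m}\le\E(1+|x'-S'|)^{-m}$. Hence
$$\E(r+|x'-S'|)^{-m}\le U_k(r)\ \E(1+|x'-S'|)^{-m}.$$
Now let $S\in\mathcal S_k$ and $x\in\K$. Write the law of $S$ as a convex combination of laws of variables $y+\rho S'$. Apply the last inequality to each of them with $x'=(x-y)/\rho$, multiply by $\rho^{-m}$ and average. We obtain
$$\E(r\rho+|x-S|)^{-m}\le U_k(r)\ \E(\rho+|x-S|)^{-m}\le U_k(r)\,U_k(\rho)\,(2+|x|)^{-m}.$$
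\end{proof}

Fix a Schwartz function $\chi\ge0$ on $\K$ such that $\chi\ge1$ on the unit ball and $\widehat\chi$ is supported in $B(0,1/4)$.

\begin{lemma}\label{lem:base}
We have $U_k(k^{-1/2})\lesssim(\log k)^{m+1}$, with a constant independent of $k$.
\end{lemma}

\begin{proof}
Let $Y,Y'$ be independent with the same law $\sigma\in\M$, and let $|\zeta|\le1/4$. Since $\cos t\le1-2t^2/\pi^2$ for $|t|\le\pi$, properties (M1) and (M2) give
$$|\widehat\sigma(\zeta)|^2=\E\cos\big(2\pi\langle\zeta,Y-Y'\rangle\big)\le1-16c|\zeta|^2 .$$
So $|\E e^{2i\pi\langle\zeta,S\rangle}|\le e^{-8c|\zeta|^2}$ for $S\in\mathcal S_k$ and $|\zeta|\le\sqrt k/4$. Put $\rho:=k^{-1/2}$. For $t\ge\rho$ and $x\in\K$, Fourier inversion yields
$$\Prob(|S-x|\le t)\le\E\,\chi\Big(\frac{S-x}t\Big)\lesssim t^m\int_{|\zeta|\le1/(4t)}e^{-8c|\zeta|^2}d\zeta\lesssim t^m .$$
Summing over the dyadic values of $t$ between $\rho$ and $1$, we get $\E(\rho+|x-S|)^{-m}\lesssim\log k$. This is enough when $|x|\le\log k$.

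If $|x|>\log k$, then $\rho^{-m}\le e^{m|x|/2}$. Hoeffding's inequality says that each real coordinate of $S$ exceeds $t$ in absolute value with probability at most $2e^{-t^2/2}$. Separating the cases $|S|\le|x|/2$ and $|S|>|x|/2$ gives
$$\E(\rho+|x-S|)^{-m}\le(|x|/2)^{-m}+e^{m|x|/2}\cdot2m\,e^{-|x|^2/(8m)}\lesssim(2+|x|)^{-m}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By Lemma \ref{lem:base}, we can fix $k$ so large that $\rho:=k^{-1/2}$ satisfies $U_k(\rho)\le\rho^{-\eta/2}$. Implied constants may now depend on $k$ and $\eta$. Lemma \ref{lem:sub} gives $U_k(\rho^j)\le\rho^{-j\eta/2}$ for all $j\geq1$, and so $U_k(r)\lesssim r^{-\eta/2}$ for all $r\in(0,1]$.

Let $S,S'\in\mathcal S_k$ be independent, with all summands of law $\sigma$. Then $|\widehat\sigma|^{2k}$ is the Fourier transform of the law of $\sqrt k(S-S')$. Using \eqref{eq:ball} conditionally on $S'$, we get
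$$\int_{|\zeta|\le2T}|\widehat\sigma(\zeta)|^{2k}d\zeta\le(2T)^m\,\E\,\widehat\chi\big(2T\sqrt k\,(S-S')\big)\lesssim T^m\,\Prob\big(|S-S'|\le1/T\big)\lesssim T^{\eta/2}.$$
Take a maximal $1$-separated subset of the set to be covered, and let $M$ be its cardinality. As $\widehat\sigma$ is $2\pi$-Lipschitz, we have $|\widehat\sigma|\ge T^{-\varepsilon}/2$ on the balls of radius $T^{-\varepsilon}/(4\pi)$ around these points. The balls are disjoint and lie in $B(0,2T)$, so $M\,T^{-(2k+m)\varepsilon}\lesssim T^{\eta/2}$. Choose $\varepsilon:=\eta/(4k+2m)$.
\end{proof}

\subsection{Conclusion, given non-concentration}

The last ingredient is the following estimate, proved in Section 6.

\begin{theorem}[non-concentration]\label{thm:NC}
There are $A,\beta>0$ such that, for all large $n$, all $z\in X$ and all $t\in\C$,
$$\sum_{\wa\in\W_{3n}\,:\ |h_\wa'(z)-t|\le e^{-An}}w_\wa(z)\ \lesssim\ e^{-\beta n}.$$
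\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon$ be given by Theorem \ref{thm:flat} for $\eta:=\beta/(4A)$. For large $\xi$, let $T=|\xi|^{1/3}$ and $n:=\lfloor(\log T)/(2A)\rfloor$. Fix $\sigma\in\M$ and $z\in X$. Every $\wa\in\W_{3n}$ satisfies $|\zeta_\wa(z)|\le T$, since $|h_\wa'|\lesssim\theta^{3n}$.

If $\zeta_\wa(z)$ lies in a given ball of radius $1$, then $h_\wa'(z)$ lies in a given disc of radius $|\Pi'(z)|/T\le T^{-1/2}\le e^{-An}$. By Theorem \ref{thm:NC}, the words for which this happens have total weight $O(e^{-\beta n})=O(T^{-2\eta})$. Outside $O(T^\eta)$ such balls, $|\widehat\sigma(\zeta_\wa(z))|\le T^{-\varepsilon}$. Proposition \ref{prop:red}, applied to words of length $3n$, now gives
$$|\widehat\mu(\xi)|\lesssim T^{-\varepsilon}+T^{-\eta}+T^{-\alpha}.$$
\end{proof}

\section{The non-concentration estimate}

\subsection{The dynamics is not linear}

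Write $1^j$ for the word made of $j$ letters $1$, and let $\Phi$ be the local inverse of $\Psi$ with $\Phi(x_0)=0$. On any compact subset of $\D$, the function $\lambda^j\,\Phi\circ h_{1^j}$ is defined for large $j$, and by \eqref{eq:poincare} it does not depend on $j$. This defines a holomorphic function $\ell$ on $\D$ with $\ell(0)=0$, and with $h_{1^j}=\Psi(\lambda^{-j}\ell)$ on compact sets for large $j$. Applying $f^j$ gives $\Psi\circ\ell=\Pi$, so $\ell'$ does not vanish. By \eqref{eq:chain},
\begin{equation}\label{eq:limit}
\NL h_{1^j}\longrightarrow\NL\ell\qquad\text{uniformly on }D.
\end{equation}

\begin{lemma}\label{lem:H}
The holomorphic function $H:=\NL(\ell\circ g_2)-\NL\ell$ is not identically zero.
\end{lemma}

\begin{proof}
Otherwise $\ell\circ g_2=a\ell+b$ for some constants $a\ne0$ and $b$. Here $b\neq0$, because $\Psi(b)=h_2(0)\ne x_0$. We have $\Psi(\lambda a\ell+\lambda b)=f\circ h_2=\Psi\circ\ell$. By analytic continuation,
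$$\Psi(\lambda az+\lambda b)=\Psi(z)\qquad\text{for all }z\in\C .$$
Apply $f$ to both sides and replace $z$ by $z/\lambda$. This gives $\Psi(\lambda az+\lambda^2b)=\Psi(z)$. Comparing the two identities, we see that $\Psi$ has the nonzero period $\lambda^2b-\lambda b$.

The closed set $\Psi^{-1}(J)$ contains $0$ and is invariant under multiplication by $\lambda^{\pm1}$. The translations preserving it form a closed subgroup $\Gamma\ne\{0\}$ of $\C$, with $\lambda\Gamma=\Gamma$ and $\Psi(\Gamma)\subset J$. Since $|\lambda|>1$, this group is not discrete, so it contains a real line $L$ through $0$. In case (R), $\Psi(L)$ is a nontrivial interval in $J$, which is excluded. In case (C), $\Gamma\supset L+\lambda L=\C$. Then $\Psi$ is bounded, contradicting Liouville's theorem.
\end{proof}

\begin{lemma}\label{lem:uni}
There is $c_1>0$ such that, for every large $N$, there are two words $\we_1,\we_2\in\W_N$ with $|\NL h_{\we_1}-\NL h_{\we_2}|\ge5c_1$ on $D$.
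\end{lemma}

\begin{proof}
The function $H$ has finitely many zeros in $D$, so by \eqref{eq:zj} we have $H(z_i)\neq0$ for some $i$. Fix $\wv:=1^i\,2\,1^l$, with $l$ so large that $H$ does not vanish on the small set $g_\wv(D)\ni z_i$. By \eqref{eq:chain} and \eqref{eq:limit}, as $j\to\infty$,
$$\NL h_{1^{j-1}2\wv}-\NL h_{1^j\wv}\longrightarrow(H\circ g_\wv)\,g_\wv'\qquad\text{uniformly on }D .$$
The limit has no zero on $D$.
\end{proof}

\subsection{Non-concentration of second derivatives}

For $\delta>0$, set
$$Q_n(\delta):=\sup_{y\in X,\ t\in\C}\ \ \sum_{\wa\in\W_n\,:\ |\NL h_\wa(y)-t|\le\delta}w_\wa(y)\ \le\ 1 .$$

\begin{lemma}\label{lem:tree}
There is $\gamma>0$ such that $Q_n(\theta^{n/2})\lesssim e^{-\gamma n}$.
\end{lemma}

\begin{proof}
For $\we\in\W_N$ and any word $\wa$, \eqref{eq:chain} gives
\begin{equation}\label{eq:suffix}
\NL h_{\wa\we}=(\NL h_\wa\circ g_\we)\,g_\we'+\NL g_\we .
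\end{equation}
Comparing with the case where $\wa$ is empty, we find $|\NL h_{\wa\we}-\NL h_\we|\lesssim\theta^N$ on $D$. Fix $N$ so large that this difference is at most $c_1$ and that Lemma \ref{lem:uni} applies.

Let $n\ge N$ and $\delta\le c_1$. Sort the words in the sum defining $Q_n(\delta)$ by their suffix $\we\in\W_N$. By \eqref{eq:suffix} and the bound $|g_\we'|\ge\Lambda^{-N}$, those with suffix $\we$ have total weight at most $w_\we(y)\,Q_{n-N}(\Lambda^N\delta)$. Moreover, a suffix $\we$ can occur only if $|\NL h_\we(y)-t|\le2c_1$. So one of $\we_1,\we_2$ does not occur, and
$$Q_n(\delta)\le\big(1-(\min p)^N\big)\,Q_{n-N}(\Lambda^N\delta).$$
Starting from $\delta=\theta^{n/2}$, we may apply this inequality $j$ times as long as $jN\le n$ and $\Lambda^{jN}\theta^{n/2}\le c_1$. This allows $j\gtrsim n$ when $n$ is large.
\end{proof}

\subsection{Passing to first derivatives}

\begin{proof}[Proof of Theorem \ref{thm:NC}]
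Define $A$ by $e^{-A}=\theta\Lambda^{-5}$, and fix $z\in X$ and $t\in\C$. Let $\wa,\wb,\wc,\tilde\wc$ be independent random words of $\W_n$, each taking the value $\wv$ with probability $w_\wv(0)$. By Lemma \ref{lem:dist}(3), $w_{\wa\wb\wc}(z)\simeq w_\wa(0)w_\wb(0)w_\wc(0)$. It is therefore enough to bound
$$P:=\Prob\big(|h_{\wa\wb\wc}'(z)-t|\le e^{-An}\big).$$
Conditioning on $(\wa,\wb)$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:CS}
P^2\le\Prob\big(|h_{\wa\wb\wc}'(z)-h_{\wa\wb\tilde\wc}'(z)|\le2e^{-An}\big).
\end{equation}
The event $\wc=\tilde\wc$ has probability at most $(\max p)^n$. So fix $\wb$ and $\wc\ne\tilde\wc$, and set $y:=g_{\wb\wc}(z)$ and $\tilde y:=g_{\wb\tilde\wc}(z)$. The two words are distinct and share the prefix $\wb$, so parts (4) and (1) of Lemma \ref{lem:dist} give
$$\Lambda^{-2n}\lesssim|\tilde y-y|\lesssim\theta^n .$$
Suppose that the event in \eqref{eq:CS} occurs. Divide it by $h_\wa'(y)\,g_{\wb\tilde\wc}'(z)$, whose modulus is $\gtrsim\Lambda^{-3n}$. We obtain
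$$\frac{h_\wa'(\tilde y)}{h_\wa'(y)}=s+O(\Lambda^{3n}e^{-An}),\qquad\text{where } s:=\frac{g_{\wb\wc}'(z)}{g_{\wb\tilde\wc}'(z)}.$$
By Taylor's formula and Lemma \ref{lem:dist}(2), the left side equals $1+\NL h_\wa(y)(\tilde y-y)+O(|\tilde y-y|^2)$. Therefore
$$\Big|\NL h_\wa(y)-\frac{s-1}{\tilde y-y}\Big|\lesssim\theta^n+\Lambda^{5n}e^{-An}=2\theta^n .$$
For large $n$, this confines $\NL h_\wa(y)$ to a disc of radius $\theta^{n/2}$ that does not depend on $\wa$. Since $w_\wa(0)\simeq w_\wa(y)$, Lemma \ref{lem:tree} shows that this has probability $O(e^{-\gamma n})$. Altogether $P^2\lesssim(\max p)^n+e^{-\gamma n}$, and $\max p<1$.
\end{proof}

\end{document}
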